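\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}

\title{Amenability and property A beyond Farber sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kaiser, the Schreier graphs of a Farber sequence have property A, or are hyperfinite, exactly when the group is amenable. We study how far the Farber condition can be relaxed. For property A it is enough that the proportion of vertices whose $r$-ball is a Cayley ball does not decay exponentially in $r$, and we find the sharp exponential rate. For hyperfiniteness it is enough that this proportion does not tend to zero, which is also sharp. For chains in groups satisfying the Tits alternative it is enough that all non-trivial elements move a fixed positive proportion of the cosets. This last statement fails for general groups. We construct a non-amenable group which has, for every $\epsilon>0$, a chain with property A in which each non-trivial element eventually fixes at most an $\epsilon$-proportion of the cosets. It follows that the full group of the hyperfinite equivalence relation has a discrete non-amenable subgroup.
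\end{abstract}

Amenability of a residually finite group can be read off from its finite actions, provided these are close enough to being free. This paper is about the meaning of `close enough'. We begin with the definitions.

A graph sequence $\G=\{G_k\}_{k\in\mathbb N}$ consists of finite connected graphs with a common degree bound and with $|V(G_k)|\to\infty$. It is \emph{hyperfinite} if for each $\epsilon>0$ there is a $K$ such that every $G_k$ can be cut into components with at most $K$ vertices by deleting at most $\epsilon|V(G_k)|$ edges. It has \emph{property A} if for each $\epsilon>0$ there is an $R$ such that, for every $k$, each vertex $x$ of $G_k$ can be given a probability measure $\xi_x$ on the ball $B(x,R)$, with $\|\xi_x-\xi_y\|_1\le\epsilon$ for adjacent $x,y$.

Let $\Gamma$ be an infinite group with a finite generating set $S$, and let $B_r$ be the $r$-ball around the identity in $Cay(\Gamma,S)$. Suppose the edges of $\G$ are directed and labelled by $S$. We call a vertex \emph{$r$-good} if its $r$-ball is isomorphic to $B_r$ as a rooted labelled graph. We write $Y_r(G_k)$ for the set of $r$-good vertices and put
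\[
p_\G(r)=\limsup_{k\to\infty}\frac{|Y_r(G_k)|}{|V(G_k)|}.
\]
The main examples are the Schreier graphs $Sch(\Gamma,N_k,S)$ on the right cosets of subgroups $N_k$ whose indices are finite and tend to infinity. Let $\fix_k(g)$ be the proportion of points of $N_k\backslash\Gamma$ fixed by $g$. We say that $(N_k)$ is \emph{$\epsilon$-Farber} if
\[
\limsup_{k\to\infty}\fix_k(g)\le\epsilon\qquad\text{for all }g\ne1.
\]
A \emph{Farber sequence} is a $0$-Farber sequence. Equivalently, the proportion of $r$-good vertices tends to $1$ for every $r$, so that in particular $p_\G\equiv1$. A descending sequence of subgroups is called a \emph{chain}.

For normal chains the next theorem is due to Guentner (see \cite{roe}) and Elek \cite{elekcost}.

\begin{theorem}[Kaiser, \cite{kaiser}]\label{kaiser}
For the Schreier graphs $\G$ of a Farber sequence of $\Gamma$, these three conditions are equivalent:
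\begin{enumerate}[(1)]
\item $\Gamma$ is amenable;
\item $\G$ has property A;
\item $\G$ is hyperfinite.
\end{enumerate}
\end{theorem}

Kaiser proves $(1)\Rightarrow(2)\Rightarrow(3)$ for all sequences of Schreier graphs. The way back needs some hypothesis: Elek \cite[Proposition 1.1]{elekula} exhibits a chain with trivial intersection in a non-amenable virtually free group whose Schreier graphs have property A. We show that much less than the Farber condition suffices.

\begin{theorem}\label{main}
Let $(N_k)$ be subgroups of $\Gamma$ whose indices are finite and tend to infinity, and let $\G$ be their sequence of Schreier graphs.
\begin{enumerate}[(a)]
\item If $\limsup_r p_\G(r)^{1/r}=1$, then $(1)$ and $(2)$ are equivalent.
\item If $p_\G(r)$ does not tend to $0$, then $(1)$, $(2)$ and $(3)$ are equivalent.
\item Suppose that $\Gamma$ is amenable or contains the free group $F_2$. If $(N_k)$ is an $\epsilon$-Farber chain for some $\epsilon<1$, then $(1)$, $(2)$ and $(3)$ are equivalent.
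\end{enumerate}
\end{theorem}

Part (c) applies to all linear groups and all hyperbolic groups. Part (b) needs only a small change to the argument of \cite{kaiser}, and we will see that no decay of $p_\G$ at all can be allowed there. Part (a) comes from a sharp estimate. Put
\[
\iota_\ell=\inf\Big\{\frac{|FB_\ell|}{|F|}\;:\;F\subset\Gamma\text{ finite and non-empty}\Big\},\qquad
\omega=\sup_{\ell\ge1}\iota_\ell^{1/\ell}.
\]
By F\o lner's criterion, $\omega=1$ if and only if $\Gamma$ is amenable.

\begin{theorem}\label{rate}
Every $S$-labelled graph sequence $\G$ with property A satisfies
\[
\limsup_{r\to\infty}p_\G(r)^{1/r}\le1/\omega .
\]
If $Cay(\Gamma,S)$ has property A, then equality holds for some such sequence.
\end{theorem}

This contains the theorem of Alekseev and Finn-Sell \cite{afs} that a group is amenable if one of its sofic approximations has property A, since there $p_\G\equiv1$.

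The statement one would most like to have is Theorem \ref{kaiser} for $\epsilon$-Farber sequences in arbitrary groups, at least for small $\epsilon$. The larger part of the paper shows that this is false, even for chains.

\begin{theorem}\label{example}
There is a finitely generated non-amenable group $\Gamma$ which has, for every $\epsilon>0$, an $\epsilon$-Farber chain $(N_k)$ whose Schreier graphs have property A, and hence are hyperfinite. Moreover $\fix_k(g)\in[0,\epsilon]\cup\{1\}$ for all $k$ and all $g\in\Gamma$.
\end{theorem}

So $\epsilon=0$ is the only value for which Theorem \ref{kaiser} holds in all groups.

The example also has a consequence in ergodic theory. The full group of a probability measure preserving equivalence relation carries the uniform metric $d(g,h)=\Prob\{x: xg\ne xh\}$. Its discrete subgroups are studied by Alekseev, Carderi, Thom and Tucker-Drob \cite{actt}, with a view to the question whether they are all amenable when the relation is hyperfinite. The answer is negative.

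\begin{corollary}\label{full}
For every $\epsilon>0$, the full group of the ergodic hyperfinite equivalence relation of type $\mathrm{II}_1$ contains a finitely generated non-amenable subgroup whose distinct elements are at distance at least $1-\epsilon$.
\end{corollary}

\section{Property A forces exponential decay}

We show that in a sequence with property A the sets of good vertices expand at least as fast as finite subsets of $\Gamma$. The passage to level sets in the proof is standard; compare \cite{willett,kaiser}.

\begin{lemma}\label{expand}
Let $\G$ be an $S$-labelled graph sequence with property A. For all $\ell\ge1$ and $\epsilon>0$ there is an $R$ such that
\[
\iota_\ell\,|Y_{r+\ell}(G_k)|\le(1+\epsilon)|Y_r(G_k)|\qquad\text{for all $r\ge R$ and all $k$.}
\]
\end{lemma}

\begin{proof}
Let $M$ bound the size of the $\ell$-balls of $\G$. Choose measures $\xi_x$, supported in balls of radius $R_0$, with $\|\xi_x-\xi_y\|_1\le\epsilon/M$ whenever $d(x,y)\le\ell$. Put $R=2R_0$, and fix $r\ge R$ and $k$. For a vertex $z$ and $t>0$ let
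\[
F(z,t)=\{x\in Y_{r+\ell}:\xi_x(z)>t\},
\]
and let $F^+(z,t)$ be its $\ell$-neighbourhood. This neighbourhood lies in $Y_r$. If $x\in F(z,t)$, then $F(z,t)\subset B(x,r)$, and $B(x,r+\ell)$ is a Cayley ball. Therefore $|F^+(z,t)|\ge\iota_\ell|F(z,t)|$. We integrate over $t$ and sum over $z$:
\[
\iota_\ell|Y_{r+\ell}|\le\sum_{y\in Y_r}\sum_z\max_{x\in B(y,\ell)}\xi_x(z)
\le\sum_{y\in Y_r}\Big(1+\sum_{x\in B(y,\ell)}\|\xi_x-\xi_y\|_1\Big)\le(1+\epsilon)|Y_r|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The lemma gives $p_\G(R+j\ell)\le((1+\epsilon)/\iota_\ell)^j$ for all $j$. As $p_\G$ is non-increasing, $\limsup_r p_\G(r)^{1/r}\le((1+\epsilon)/\iota_\ell)^{1/\ell}$. Since $\epsilon$ and $\ell$ are arbitrary, the inequality follows.

Now assume $Cay(\Gamma,S)$ has property A. Then so does every sequence of its finite connected subgraphs. Indeed, given a subgraph $H$ and $z\in\Gamma$, choose a vertex in each $H$-component of $\{x\in H:\xi_x(z)>0\}$, and move the mass $\xi_x(z)$ to the chosen vertex of the component of $x$. These components have bounded size, and the variation along edges of $H$ does not increase.

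Fix $r$ and $\lambda>\omega$. For large $\ell$ take $F$ with $|FB_\ell|\le2\omega^\ell|F|$, and let $j\in\{0,\dots,\ell\}$ minimise $\lambda^{-j}|FB_j|$. Then $\lambda^{-j}\le2(\omega/\lambda)^\ell$, so $j\to\infty$ as $\ell\to\infty$. In the graph induced on $FB_j$ all vertices of $FB_{j-r}$ are $r$-good, and $|FB_{j-r}|\ge\lambda^{-r}|FB_j|$. So in some component the proportion of $r$-good vertices is at least $\lambda^{-r}$, and this component has at least $|B_j|$ vertices. We form a sequence $\G$ of such components, with $j\to\infty$, with $\lambda\to\omega$, and with each $r$ used infinitely often. It satisfies $p_\G(r)\ge\omega^{-r}$ for all $r$.
\end{proof}

\begin{remark}
Equality also occurs for Schreier graphs. Take $\Gamma=\Z/2*\Z/2*\Z/2$, and complete $B_k$ to a Schreier graph by adding loops at its leaves. Up to loops these graphs are trees, so they have property A, and $p_\G(r)\ge2^{-r-1}$. Counting descendants with respect to an end of the Cayley tree gives $\iota_\ell\ge2^\ell$. Hence both sides in Theorem \ref{rate} equal $1/2$.
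\end{remark}

\section{Hyperfiniteness}

The following is Kaiser's argument for $(3)\Rightarrow(1)$, with the constants kept track of. It does not use connectedness.

\begin{lemma}\label{hyp}
If $\Gamma$ is non-amenable and $\G$ is a hyperfinite sequence of possibly disconnected $S$-labelled graphs, then $p_\G(r)\to0$.
\end{lemma}

\begin{proof}
There is an $h>0$ such that at least $h|F|$ edges leave any finite set $F\subset\Gamma$. Delete at most $\epsilon|V(G_k)|$ edges so that the components have at most $K$ vertices. A component containing a $K$-good vertex can be copied into the Cayley graph together with the edges leaving it, and all these edges were deleted. Hence $h|Y_K(G_k)|\le2\epsilon|V(G_k)|$, which gives $p_\G(K)\le2\epsilon/h$.
\end{proof}

In contrast with property A, the decay can be arbitrarily slow.

\begin{theorem}\label{slow}
For every function $\phi(r)\to0$ there is a hyperfinite sequence $\G$ of Schreier graphs of $F_2=\langle a,b\rangle$ with $p_\G(r)\ge\phi(r)$ for all large $r$.
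\end{theorem}

\begin{proof}
Choose positive weights $w_j$ of sum $1$ with $\sum_{j\ge r}w_j\ge2\phi(r)$ for large $r$. For each $j$ take a finite Cayley graph $H_j$ of a quotient of $F_2$ in which all vertices are $j$-good, and mark one $a$-edge. We take $H_j$ so large that at least half of its vertices have distance more than $j$ from this edge.

To build $G_k$, arrange finitely many copies of the graphs $H_j$ in a cycle, in such a way that for each $j$ the proportion of vertices in copies of $H_j$ tends to $w_j$. Redirect each marked edge to the head of the marked edge of the next copy. The result is a Schreier graph. It is connected because each marked edge lay on a cycle of $a$-edges. We get $p_\G(r)\ge\frac12\sum_{j\ge r}w_j$.

Given $n$, delete all edges meeting a copy of $H_j$ with $j>n$, and every $n$-th redirected edge. The components are bounded independently of $k$. The number of deleted edges per vertex is at most $4\sum_{j>n}w_j+1/n+o(1)$. So $\G$ is hyperfinite.
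\end{proof}

For a chain $(N_k)$, the group acts on $X=\varprojlim N_k\backslash\Gamma$. This action preserves the limit $\Prob$ of the uniform measures and is ergodic, and $\Prob(\Fix g)=\lim_k\fix_k(g)$. The next proof enlarges fixed point sets by taking commutators. Arguments of this kind are also the basic tool of \cite{actt}.

\begin{lemma}\label{free}
If $\Gamma$ contains $F_2$ and $(N_k)$ is an $\epsilon$-Farber chain with $\epsilon<1$, then its Schreier graphs are not hyperfinite.
\end{lemma}

\begin{proof}
Write $[g,h]=ghg^{-1}h^{-1}$. This element fixes $x$ if $g$ fixes both $x$ and $xh$, and also if $h$ fixes both $x$ and $xg$.

Let $g,h\in F_2\setminus\{1\}$ and $\eta>0$. Choose $k$ such that $\Fix g$ and $\Fix h$ are within $\eta$ in measure of sets pulled back from $N_k\backslash\Gamma$. Let $L$ be the kernel of the action of $F_2$ on $N_k\backslash\Gamma$. Each element of $L$ moves each of the two fixed point sets by at most $2\eta$ in measure.

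Centralisers of non-trivial elements of $F_2$ are cyclic and malnormal, and $L$ is not cyclic. So we can choose $g'=[g,u]\ne1$ with $u\in L$, and then an $L$-conjugate $h'$ of some $[h,v]$ with $v\in L$ such that $[g',h']\ne1$. Both $g'$ and $h'$ lie in $L$. The first fixes all but $2\eta$ of $\Fix g$, and the second all but $4\eta$ of $\Fix h$. Hence $[g',h']$ fixes all but $6\eta$ of $\Fix g$ and all but $10\eta$ of $\Fix h$.

By induction, any finite union of fixed point sets of non-trivial elements of $F_2$ is contained in a single such set, up to an arbitrarily small error. Such a union therefore has measure at most $\epsilon$. Let $\G'$ be the sequence of graphs of the actions of $F_2$ on the sets $N_k\backslash\Gamma$. Taking the union over all non-trivial words of length at most $2r+1$, we find $p_{\G'}(r)\ge1-\epsilon$ for all $r$. By Lemma \ref{hyp}, $\G'$ is not hyperfinite.

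Finally write the two free generators as words in $S$. Each edge of $\G'$ becomes a path in the Schreier graphs $\G$ of $\Gamma$, and each edge of $\G$ lies on boundedly many of these paths. So hyperfiniteness of $\G$ would imply that of $\G'$.
\end{proof}

\section{A non-amenable group acting on a rooted tree}\label{construction}

We construct the group of Theorem \ref{example} one level at a time, in the language of wreath recursions and contraction \cite{nek}. The spectral estimate at each level uses the zig-zag idea of Reingold, Vadhan and Wigderson \cite{rvw}, which was applied to iterated wreath products in \cite{rsw}. Each level consists of many pieces which together are uniformly non-amenable, although discarding a small proportion of them will destroy this. That mechanism was suggested by the pathological submeasures of Herer and Christensen \cite{hc}.

All actions are on the right. Let
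\[
\Delta=\SL_3(\Z)*\langle a\mid a^2\rangle,
\]
with generators $s_1,\dots,s_6$, the elementary matrices, and $s_7=a$. The group $\SL_3(\Z)$ has property (T) \cite{bhv}. So a high convolution power $\mu$ of the lazy simple random walk on it has norm at most $1/10$ in every unitary representation without non-zero invariant vectors. We fix the symmetric, finitely supported probability measure
\[
\nu=\mu*\delta_a*\mu
\]
on $\Delta$. For a normal subgroup $K\triangleleft\Delta$ let $\rho(K)$ be the norm of $\nu$ on $\ell^2(\Delta/K)$. By Kesten \cite{kesten}, $\rho(K)=\lim_j\nu^{*2j}(K)^{1/2j}$, and $\rho(K)=1$ if $\Delta/K$ is amenable. If $K$ acts trivially on a non-empty $\Delta$-set $\Omega$, then $\nu^{*2j}(K)$ is at most the return probability at a point of $\Omega$. Thus
\begin{equation}\label{kesten}
\nu^{*2j}(K)\le\|\nu\|_{\ell^2(\Omega)}^{2j}\qquad\text{and}\qquad\rho(K)\le\|\nu\|_{\ell^2(\Omega)}.
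\end{equation}
Note that $\rho(\{1\})\le1/100$.

One level depends on an odd prime $p$ and an integer $e\ge1$. Put
\[
J=\SL_3(\Z/p),\qquad R=\SL_3(\Z/2^e),\qquad Q=J\times R,\qquad n=\lfloor|J|/10\rfloor .
\]
The group $Q$ is a quotient of $\SL_3(\Z)$, and of $\Delta$ by sending $a$ to $1$. We write $\bar q$ for the $J$-coordinate of $q\in Q$.

Let $W$ be a bouquet of seven oriented cycles of length $n$, called petals, with common vertex $o$. Colour the successive edges of the $l$-th petal with $2l+1,2l+2,\dots,2l+n$, read modulo $n$ in $\{1,\dots,n\}$. Since $n\ge14$, edges with a common vertex have different colours. Each colour occurs once on each petal, so
\begin{equation}\label{tree}
\text{deleting the edges of any one colour turns $W$ into a tree.}
\end{equation}
Label the second edge of the $l$-th petal by $s_l$, its reverse by $s_l^{-1}$, and all other edges by $1$. For a $\Delta$-set $\Omega$ we define involutions $c_1,\dots,c_n$ of $W\times\Omega$, where $W$ now stands for the vertex set. If an edge of colour $i$ and label $s$ leads from $w$ to $w'$, then $(w,y)c_i=(w',ys)$. If $w$ meets no edge of colour $i$, then $c_i$ fixes $(w,y)$. Let $c_0$ be the identity.

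Let $Z$ be the set of maps $z:Q\to\{0,1,\dots,n\}$ for which there are distinct $z_1,\dots,z_n\in J$ with
\[
\emptyset\ne z^{-1}(i)\subset\{z_i\}\times R\qquad(1\le i\le n).
\]
The group $Q$ acts on $Z$ by $(zq)(x)=z(qx)$, and
\begin{equation}\label{translate}
(zq)_i=\bar q^{\,-1}z_i .
\end{equation}
This action is faithful, because $z^{-1}(1)$ can be a single point. Put $A=Z\times W$. We let $\Delta$ act on $A\times\Omega$ by
\begin{equation}\label{action}
(z,w,y)q=(zq,w,y)\quad\text{for }q\in\SL_3(\Z),\qquad (z,w,y)a=\big(z,(w,y)c_{z(1_Q)}\big).
\end{equation}
This action has the form $(u,y)g=(ug,\,y\,g|_u)$. The \emph{section} $g|_u\in\Delta$ does not depend on $\Omega$. It is the product of the labels along the walk made by the $W$-coordinate while a word for $g$ is applied. We have $(gh)|_u=g|_u\,h|_{ug}$.

\begin{lemma}\label{sections}
Let $u\in A$, and let $|g|$ denote word length in $\Delta$.
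\begin{enumerate}[(i)]
\item For all $g\in\Delta$, the section $g|_u$ has length at most $(|g|+1)/2$.
\item Elements of length $1$ act non-trivially on $A$.
\item For every $h\in\Delta$ there is a $g\in\Delta$ with $ug=u$ and $g|_u=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk in $W$ has at most $|g|$ steps, and removing backtracks does not change the product of its labels. The edges with non-trivial label are pairwise disjoint, so the reduced walk never crosses two of them in succession. This proves (i).

Elementary matrices act non-trivially by \eqref{translate}. The element $a$ moves some $(z,w)$ whenever $z(1_Q)\ne0$. This proves (ii).

For (iii) let $u=(z,w)$. For $q\in\SL_3(\Z)$ the element $qaq^{-1}$ fixes $z$ and acts on $\{z\}\times W\times\Omega$ as $c_{z(q)}$. As $z$ takes all the values $1,\dots,n$, products of such elements realise every walk in $W$ starting at $w$. The labels of the closed walks at $w$ form a conjugate of $\langle s_1,\dots,s_7\rangle$, which is all of $\Delta$.
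\end{proof}

Put $t=|J|$, and let $\pi_i=(1+c_i)/2$. These are orthogonal projections on $\ell^2(W\times\Omega)$.

\begin{lemma}\label{gap}
There is a $\gamma\in(0,1)$, depending only on $p$, with the following property. If $\|\nu\|_{\ell^2(\Omega)}\le1/2$, then every product of at most $t$ of the projections $\pi_1,\dots,\pi_n$ in which each of them occurs has norm at most $1-\gamma$.
\end{lemma}

\begin{proof}
Suppose such a product sends a unit vector $f$ to a vector of norm at least $1-\gamma$. By Pythagoras, each successive projection moves the current vector by at most $\sqrt{2\gamma}$. So $f$ is within $t\sqrt{2\gamma}$ of the range of every $\pi_i$, and
\[
\|c_if-f\|\le\eta:=2t\sqrt{2\gamma}\qquad(1\le i\le n).
\]
Let $f^o\in\ell^2(\Omega)$ be the restriction of $f$ to $\{o\}\times\Omega$. Every set $\{w\}\times\Omega$ is carried onto $\{o\}\times\Omega$ by a product of at most $n$ of the $c_i$. Hence $\|f^o\|\ge|W|^{-1/2}-n\eta$. The product of the $c_i$ along the $l$-th petal acts on $\{o\}\times\Omega$ as $s_l$, so $\|s_lf^o-f^o\|\le n\eta$. If $\nu$ is supported on elements of length at most $\ell_0$, we obtain
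\[
\tfrac12\big(|W|^{-1/2}-n\eta\big)\le\tfrac12\|f^o\|\le\|f^o-\nu f^o\|\le\ell_0n\eta .
\]
This is false once $\gamma$ is small enough in terms of $p$.
\end{proof}

The constant $\gamma$ is very small. Tensor powers restore the original bound $1/2$, and this is what allows the construction to be repeated indefinitely.

\begin{lemma}\label{step}
For every $p$ there is an $e$ with the following property. If the kernel $K$ of the action of $\Delta$ on $\Omega$ satisfies $\rho(K)\le1/2$, then the kernel $K'$ of the action on $A\times\Omega$ satisfies $\rho(K')\le1/2$.
\end{lemma}

\begin{proof}
An element lies in $K'$ if and only if it acts trivially on $A$ and all its sections lie in $K$. So we may assume $\Omega=\Delta/K$, and Lemma \ref{gap} applies.

Choose $M$ with $(1-\gamma)^M\le4^{-t}-5^{-t}$. Let $I$ be the set of pairs $\alpha=(P,b)$, where $P=(P_1,\dots,P_n)$ is a tuple of distinct elements of $J$ and $1\le b\le M$. Take $e=|I|$. Then $2^{|I|}$ divides $|R|$, so there is a map $\beta:R\to\{0,1\}^I$ whose fibres all have the same size. For $\alpha=(P,b)$ define $z^\alpha\in Z$ by
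\[
z^\alpha(j,r)=\begin{cases}i&\text{if $j=P_i$ and $\beta(r)_\alpha=1$,}\\0&\text{if there is no such $i$.}\end{cases}
\]
Let $\Delta$ act on $\Omega'=Q\times(W\times\Omega)^I$ by
\[
\big(x,(y_\alpha)\big)q=\big(xq,(y_\alpha)\big),\qquad
\big(x,(y_\alpha)\big)a=\big(x,(y_\alpha c_{z^\alpha(x)})\big).
\]
For each $\alpha$, sending a point of $\Omega'$ to $(z^\alpha x,y_\alpha)$ gives an equivariant map to $A\times\Omega$. Also $K'$ has trivial image in $Q$, since $Q$ acts faithfully on $Z$. So $K'$ acts trivially on $\Omega'$, and by \eqref{kesten} it suffices to bound the norm of $\nu$ on $\ell^2(\Omega')$.

Let $E$ be the projection onto the functions that do not depend on the $Q$-coordinate. Then $\|\mu-E\|\le1/10$, and so
\[
\|\nu\|\le\|EaE\|+\tfrac15=\|T\|+\tfrac15,\qquad\text{where}\quad
T=\frac1{|Q|}\sum_{x\in Q}\bigotimes_{\alpha\in I}c_{z^\alpha(x)}.
\]
The coordinates of $\beta$ are independent fair bits. Averaging over $R$ therefore gives $T=\frac1{|J|}\sum_{j\in J}T_j$. Here $T_j$ is the tensor product whose factor at $(P,b)$ is $\pi_i$ if $j=P_i$, and the identity if $j$ does not occur in $P$.

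Suppose that $j_1,\dots,j_t\in J$ take at least $n$ distinct values, and let $P$ list $n$ of them. By Lemma \ref{gap}, each of the $M$ tensor factors of $T_{j_1}\cdots T_{j_t}$ with an index $(P,b)$ has norm at most $1-\gamma$. The other factors are contractions, so the whole product has norm at most $(1-\gamma)^M$. The proportion of sequences in $J^t$ taking fewer than $n$ values is at most $2^{|J|}(n/|J|)^t\le5^{-t}$. As $T$ is self-adjoint,
\[
\|T\|^t=\|T^t\|\le(1-\gamma)^M+5^{-t}\le4^{-t}.
\]
Thus $\|\nu\|\le\frac14+\frac15<\frac12$.
\end{proof}

We now stack the levels. Let $L_0$ be a point. Given $L_{j-1}$, put
\begin{equation}\label{parameters}
m_j=j\,|L_{j-1}|\qquad\text{and choose a prime $p_j$ with}\qquad\frac{80\,m_j^2}{p_j-1}\le2^{-j}.
\end{equation}
Choose $e_j$ by Lemma \ref{step}. Call the resulting objects $J_j$, $Q_j$, $W_j$ and $A_j$, and put $L_j=L_{j-1}\times A_j$.

Applying \eqref{action} repeatedly defines an action of $\Delta$ on
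\[
L_k\times\Omega=A_1\times\big(A_2\times(\cdots\times(A_k\times\Omega))\big).
\]
It is again of the form $(v,y)g=(vg,\,y\,g|_v)$, with iterated sections. The projections $L_{k+1}\to L_k$ are equivariant, so the sets $L_k$ are the levels of a rooted tree on which $\Delta$ acts. Let $K_\infty$ be the kernel of this action, and put $\Gamma_\infty=\Delta/K_\infty$.

\begin{theorem}\label{nonamenable}
The group $\Gamma_\infty$ is not amenable.
\end{theorem}

\begin{proof}
Let $K_k$ be the kernel of the action on $L_k\times\Delta$. It consists of the elements that act trivially on $L_k$ and have trivial section at every point of $L_k$. Hence $K_1\subset K_2\subset\dots\subset K_\infty$. Starting from $\Omega=\Delta$ and applying Lemma \ref{step} to $A_k,\dots,A_1$ in turn, we get $\rho(K_k)\le1/2$.

Let $g\in K_\infty$. By Lemma \ref{sections}(i), for large $k$ all sections of $g$ at points of $L_k$ have length at most $1$. They act trivially on $A_{k+1}$, so they are trivial by Lemma \ref{sections}(ii). Thus $K_\infty=\bigcup_kK_k$. For every $j$, \eqref{kesten} now gives
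\[
\nu^{*2j}(K_\infty)=\lim_{k\to\infty}\nu^{*2j}(K_k)\le2^{-2j}.
\]
So $\rho(K_\infty)\le1/2$.
\end{proof}

\section{Kaiser's theorem beyond Farber sequences}

The positive results now follow quickly.

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{kaiser}, every sequence of Schreier graphs of an amenable group has property A, and every graph sequence with property A is hyperfinite. In case (a), property A forces $\omega=1$ by Theorem \ref{rate}, so $\Gamma$ is amenable. In case (b), $(3)\Rightarrow(1)$ is Lemma \ref{hyp}. In case (c), it is Lemma \ref{free}.
\end{proof}

Theorems \ref{rate} and \ref{slow} describe the limits of (a) and (b). It remains to show that the hypothesis on the group in (c) cannot be dropped. From now on $\Gamma=\Gamma_\infty$, with generators $s_1,\dots,s_7$.

For each $j$, partition $J_j$ into $m_j$ \emph{classes}, each of size at least $|J_j|/(2m_j)$. Call $(z,w)\in A_j$ \emph{full} if $\{z_1,\dots,z_n\}$ meets every class.

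\begin{lemma}\label{mostfull}
In every $\Gamma$-orbit in $L_j$, the proportion of points whose last coordinate is not full is at most $2^{-j}$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{sections}(iii) repeatedly, we find for all $v\in L_{j-1}$ and $h\in\Delta$ an element $g$ with $vg=v$ and $g|_v=h$. So an orbit in $L_j$ is a disjoint union of sets $\{v\}\times zQ_j\times\{w\}$, and it is enough to treat one of these.

We use Gowers' theorem \cite[Theorem 3.3]{gowers}: if all non-trivial representations of a finite group $J$ have dimension at least $D$, and subsets $U_1,U_2,U_3$ satisfy $U_1U_2\cap U_3=\emptyset$, then $|U_1||U_2||U_3|\le|J|^3/D$. For $J=J_j$ we can take $D=(p_j-1)/2$. Indeed this is Frobenius' bound for $\SL_2(\Z/p_j)$, and $J_j$ is generated by copies of that group.

Let $U_2=\{z_1,\dots,z_n\}$, which has at least $|J_j|/20$ elements, and let $U_3$ be a class. The proportion of $x\in J_j$ with $xU_2\cap U_3=\emptyset$ is then at most $80m_j/(p_j-1)$. Sum over the $m_j$ classes and use \eqref{translate} and \eqref{parameters}.
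\end{proof}

Fix $\epsilon\in(0,1)$ and choose $j_0$ with $\sum_{j\ge j_0}2^{-j}\le\epsilon$. Define
\[
C_k=\{(u_1,\dots,u_k)\in L_k:\ u_j\text{ is full whenever }j_0\le j\le k\},
\]
and let $N_k\le\Gamma$ be the pointwise stabiliser of $C_k$. Since $C_{k+1}$ projects onto $C_k$, these subgroups form a chain. Let $G_k$ be the Schreier graph of $N_k$. A vertex $N_kh$ can be identified with the map $C_k\to L_k$ given by $v\mapsto vh$. For $j\le k$ there is a natural projection $G_k\to G_j$.

\begin{lemma}\label{fix}
If $g\in\Gamma$ acts non-trivially on $L_k$, then $\fix_k(g)\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose $g$ moves $v\in L_k$. If $g$ fixes $N_kh$, then it fixes $C_kh$ pointwise, so $vh^{-1}\notin C_k$. Take $h$ uniformly at random in the permutation group induced by $\Gamma$ on $L_k$. Then $N_kh$ is a uniform coset. For each $j\le k$, the projection of $vh^{-1}$ to $L_j$ is uniform in its orbit. By Lemma \ref{mostfull}, the event $vh^{-1}\notin C_k$ has probability at most $\sum_{j\ge j_0}2^{-j}$.
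\end{proof}

\begin{lemma}\label{cuts}
For every $j\ge j_0$ there are sets $D_1,\dots,D_{m_j}\subset V(G_j)$ with the following properties.
\begin{enumerate}[(i)]
\item Each vertex of $G_j$ lies in at most $m_j/j$ of them.
\item Let $k\ge j$, and remove from $G_k$ the vertices lying above one of the sets $D_b$. Then each component of the remaining graph projects injectively to $V(G_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $x=N_jh$, with $h\in\Delta$, and for $v\in C_{j-1}$, let $\kappa_v(x)$ be the image of the section $h|_v$ in $J_j$. By \eqref{translate} it can be read off from $(v,u)h$ for any full $u\in A_j$. So it depends only on $x$ and $v$. Put
\[
D_b=\{x:\ \kappa_v(x)\text{ lies in the $b$-th class for some }v\in C_{j-1}\}.
\]
As $|C_{j-1}|\le|L_{j-1}|=m_j/j$, property (i) holds.

For (ii), consider a path $x_0,\dots,x_\ell$ in $G_k$ with no vertex above $D_b$, and suppose that $x_0$ and $x_\ell$ have the same projection to $G_j$. We must show that $x_0=x_\ell$. Write $x_r=N_kh_r$, where $h_r=h_0\sigma_1\cdots\sigma_r\in\Delta$ and each $\sigma_r$ is a generator or the inverse of one. Put $g=\sigma_1\cdots\sigma_\ell$.

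Fix $(v,u)\in C_j$, with $u=(z,w)$. Since $u$ is full, some $z_i$ lies in the $b$-th class. The last coordinate of $(v,u)h_r$ has the form $(zq_r,w_r)$, where $q_r$ is the image of $h_r|_v$ in $Q_j$. Because $x_r$ is not above $D_b$, we have $\bar q_r\ne z_i$, and so $z(q_r)\ne i$.

The next step of the path applies the section $\sigma_{r+1}|_{vh_r}$ to $(zq_r,w_r)$. This section has length at most $1$. If it lies in $\SL_3(\Z)$, it leaves $w_r$ in place. If it equals $a$, it acts through $c_{z(q_r)}$. In neither case is an edge of colour $i$ crossed. By \eqref{tree}, the walk $w_0,\dots,w_\ell$ stays in a subtree of $W_j$. It is closed, since $x_0$ and $x_\ell$ have the same projection. The product of its labels is therefore trivial, which means that $g|_{(v,u)h_0}=1$.

So $g$ fixes every point of $C_jh_0$ and has trivial section there. It follows that $g$ fixes every point of $L_k$ above $C_jh_0$, and in particular every point of $C_kh_0$. Hence $x_\ell=x_0$.
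\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The group $\Gamma$ is non-amenable by Theorem \ref{nonamenable}. If $g$ acts trivially on $L_k$ then $\fix_k(g)=1$, and otherwise $\fix_k(g)\le\epsilon$ by Lemma \ref{fix}. Every $g\ne1$ acts non-trivially on $L_k$ for large $k$, so the chain is $\epsilon$-Farber. As $\Gamma$ is infinite and $\epsilon<1$, the indices tend to infinity.

To check property A, fix $j\ge j_0$ and let $k\ge j$. For each $b$, partition $V(G_k)$ into the components from Lemma \ref{cuts}(ii) and the singletons above $D_b$. The parts are connected and have at most $|V(G_j)|$ vertices. Let $\xi_x^b$ be the uniform measure on the part containing $x$, and put
\[
\xi_x=\frac1{m_j}\sum_{b=1}^{m_j}\xi_x^b .
\]
By Lemma \ref{cuts}(i), adjacent vertices $x$ and $y$ lie in the same part for all but at most $2m_j/j$ values of $b$. Thus $\|\xi_x-\xi_y\|_1\le4/j$. For $k<j$ we let $\xi_x$ be uniform on $V(G_k)$. In all cases $\xi_x$ is supported in $B(x,|V(G_j)|)$. Since $j$ is arbitrarily large, the sequence has property A.
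\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
The action of $\Gamma$ on $X=\varprojlim N_k\backslash\Gamma$ is ergodic, $\Prob$ has no atoms, and $\Prob(\Fix g)\le\epsilon$ for $g\ne1$. It remains to see that the orbit equivalence relation is hyperfinite.

By Lemma \ref{cuts}(i), for each $j\ge j_0$ one of the sets $D_b$ has a preimage $X_j\subset X$ of measure at most $1/j$. Let $\mathcal E_j$ be the Borel equivalence relation generated by those edges $(x,xs_l)$ that avoid $X_j$. By Lemma \ref{cuts}(ii), applied for all $k\ge j$, each of its classes injects into $V(G_j)$ and so is finite. By Borel--Cantelli there is an invariant conull set each of whose points lies in only finitely many of the sets $X_{2^i}$. On this set the orbit relation equals $\bigcup_r\bigcap_{i\ge r}\mathcal E_{2^i}$, an increasing union of finite Borel equivalence relations.
\end{proof}

\begin{remark}
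By Theorem \ref{main}(c), the group $\Gamma_\infty$ contains no non-abelian free subgroup. We do not know whether Theorem \ref{main}(c) holds for sequences that are not nested, already for $\Gamma=F_2$.
\end{remark}

\end{document}
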